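\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\proof{{\sc Proof. }}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Box{\square}
\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Lc{{\mathcal L}}

\title{Circles and Roundings of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{line, circle, rounding, rational map, Gauss norm, sum of squares}

\begin{document}

\begin{abstract}
A rounding is a germ of a map between Euclidean spaces that sends every line through the origin into a circle.
Timorin proved that an analytic rounding of rank at least 2 is equivalent to a rational rounding of degree at most 2.
We remove the assumption on the rank and replace analyticity with the least possible smoothness.
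A rounding of class $C^r$ that vanishes to order $k\le r/2$ is equivalent to a rational rounding of degree at most
$2k+4\lfloor k/\nu\rfloor$, where $\nu=\lfloor r/(2k)\rfloor$.
This bound is attained for all $k$ and $r$.
In particular, Timorin's theorem holds for all $C^4$ roundings with nonzero differential and fails for $C^3$ roundings.
We also give a formula for all analytic roundings of all ranks.
\end{abstract}

\maketitle

\section*{Introduction}

Following \cite{T}, we count straight lines and points as {\em circles}, and we call one-dimensional subspaces of $\R^m$ {\em vector lines}.
The space $\R^n$ carries a Euclidean inner product $\<\cdot,\cdot\>$.
A germ of a continuous map $\Phi:(\R^m,0)\to(\R^n,0)$ is a {\em rounding} if it sends the germ at 0 of each vector line into a circle.
Two roundings are {\em equivalent} if, for each vector line, the two images of its germ lie on a common circle.

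A germ of class $C^r$ has {\em order} $k\le r$ if the lowest nonzero term of its Taylor polynomial has degree $k$.
Its {\em rank} is the rank of the differential at 0.
Thus order 1 means positive rank, and all higher orders occur in rank 0.
A {\em rational rounding} is a nonconstant rounding $F/Q$, where $F$ is a polynomial map and $Q$ is a polynomial with $Q(0)\ne 0$.
Its {\em degree} is the least possible value of $\max(\deg F,\deg Q)$.
Rational roundings of degree at most 2 are called {\em fractional quadratic}.

The subject goes back to a question in nomography.
A.~Khovanskii \cite{Kh} showed that an invertible rounding of the plane produces the same circles as a M\"obius transformation,
and Izadi \cite{Iz} did the same in dimension 3.
Timorin found further examples, which come from quaternions \cite{Tq} and from Clifford algebras \cite{Tc}.
He then proved the following general theorem \cite{T}:
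{\em an analytic rounding of rank at least 2 is equivalent to a fractional quadratic one}.
Ranks 1 and 0 were left open in \cite{T}.
As for finite smoothness, the computation in \cite[Proposition 1.3]{Tq} involves only the 4-jet.
Hence the case of local diffeomorphisms of class $C^4$ is implicit in \cite{Tq} and \cite{T}.
A class of smooth submersions is treated in \cite{Tc}.

Our main result covers all ranks and gives the exact dependence of the degree on the smoothness.

\begin{thm}
\label{main}
Let $\Phi:(\R^m,0)\to(\R^n,0)$ be a rounding of order $k$ and of class $C^r$, where $r\ge 2k$ is an integer.
Then $\Phi$ is equivalent to a rational rounding of degree at most
$$
\delta(k,r)=2k+4\left\lfloor\frac k\nu\right\rfloor,\qquad \nu=\left\lfloor\frac r{2k}\right\rfloor .
$$
For all $k\ge 1$, $r\ge 2k$, $m\ge 2$ and $n\ge 3$, there is such a rounding that is equivalent to no rational rounding of smaller degree.
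\end{thm}

The two ends of this scale are the same in all dimensions greater than 1.

\begin{thm}
\label{thresholds}
Let $m,n\ge 2$ and $r\ge k$, and consider the roundings $(\R^m,0)\to(\R^n,0)$ of order $k$ and of class $C^r$.
\begin{enumerate}
\item All of them are equivalent to rational roundings if and only if $r\ge 2k$.
\item All of them are equivalent to rational roundings of degree at most $2k$ if and only if $r\ge 2k(k+1)$.
\end{enumerate}
The degree $2k$ cannot be lowered, even for analytic roundings.
\end{thm}

For $k=1$, we see that every $C^4$ rounding with nonzero differential is equivalent to a fractional quadratic rounding.
For a $C^3$ rounding, the least degree can be 6, and this happens already in rank 2.
We do not determine the optimal degree in the remaining case $n=2$, $2k\le r<2k(k+1)$.
There it is greater than $2k$ and at most $\delta(k,r)$.

In the analytic case, we describe the roundings themselves as well as their equivalence classes.
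An {\em admissible pair} of degree $d\ge 0$ consists of homogeneous polynomial maps $A,B:\R^m\to\R^n$ of degrees $d$ and $2d$ such that $A\ne0$ and
$$
\<A,B\>=0,\qquad \<B,B\>=q\,\<A,A\>
$$
for some polynomial $q$.
We allow $B=0$.
An admissible pair is {\em primitive} if there is no nonconstant polynomial $h$ such that $h$ divides $A$ and $h^2$ divides both $B$ and $q$.

\begin{thm}
\label{normal}
The nonconstant analytic roundings are exactly the germs
\begin{equation}
\label{nf}
\Phi=\frac{\psi A+\psi^2B}{1+\psi^2q},
\end{equation}
where $(A,B)$ is a primitive pair of some degree $d$, and $\psi\not\equiv0$ is a germ of an analytic function, with $\psi(0)=0$ if $d=0$.
The triple $(A,B,\psi)$ is determined by $\Phi$ up to replacement with $(cA,c^2B,\psi/c)$, where $c$ is a nonzero constant.
Two such roundings are equivalent if and only if their pairs coincide after such a replacement.
The least degree of a rational rounding equivalent to $\Phi$ is $2\max(d,1)$ if $B\ne 0$, and $\max(d,1)$ if $B=0$.
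\end{thm}

Thus a nonconstant analytic rounding is equivalent to a fractional quadratic one precisely when $d\le 1$, or $d=2$ and $B=0$.

The proof in \cite{T} shows that certain polynomials vanish on the complex cone $\<A,A\>=0$, where $A$ is the differential.
This implies divisibility by $\<A,A\>$, because in rank at least 2 this form has no multiple factors.
The leading term of a general rounding does not have this property, so we estimate orders of poles instead.

In Section 1, we encode families of circles by pairs of rational maps.
Section 2 attaches a pair to a rounding, and Section 3 bounds the poles of this pair.
The upper bound of Theorem \ref{main} is deduced in Section 4, where we also show that finitely many lines suffice for it.
Theorem \ref{normal} is proved in Section 5.
The examples of Section 6 complete the proofs of Theorems \ref{main} and \ref{thresholds}.
In Section 7, we show that roundings of higher order need not come from roundings of order 1 by substitution.

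\section{Families of circles}

For orthogonal vectors $a,b\in\R^n$ with $a\ne 0$, let $S(a,b)$ be the set of all $y\in\R^n$ such that
\begin{equation}
\label{circle}
\<a,a\>\,y=\<y,a\>\,a+\<y,y\>\,b .
\end{equation}

\begin{prop}
\label{circ}
The circles tangent to $a$ at 0 are exactly the sets $S(a,b)$.
We have $S(a,b)=S(a',b')$ if and only if $a'=ca$ and $b'=c^2b$ for some $c\ne0$.
If $q=\<b,b\>/\<a,a\>$, then $S(a,b)$ contains all points $\alpha a+\beta b$ with $\alpha^2+q\beta^2=\beta$.
In particular, it contains the points $(sa+s^2b)/(1+s^2q)$, $s\in\R$.
\end{prop}

\proof
The inversion $y\mapsto y/\<y,y\>$ puts the circles tangent to $a$ at 0 in bijection with the lines parallel to $a$.
It turns (\ref{circle}) into the equation of the line $\R a+b/\<a,a\>$.
This gives the first two statements.
If $y=\alpha a+\beta b$ and $\alpha^2+q\beta^2=\beta$, then $\<y,a\>=\alpha\<a,a\>$ and $\<y,y\>=\beta\<a,a\>$, so (\ref{circle}) holds.
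$\Box$

Let $K=\R(x_1,\dots,x_m)$.
By a {\em prime} we mean an irreducible real polynomial, taken up to a constant factor.
For a prime $\pi$ and $f\in K$, let $v_\pi(f)$ be the exponent of $\pi$ in $f$, with $v_\pi(0)=+\infty$.
For a vector $F\in K^n$, let $v_\pi(F)$ be the minimum over its components.
The word {\em generic} means outside a proper algebraic subset.

A {\em pair} of degree $d$ consists of homogeneous vectors $A,B\in K^n$ of degrees $d$ and $2d$ with $A\ne0$ and $\<A,B\>=0$.
We always write $q=\<B,B\>/\<A,A\>$.
Thus a pair is admissible when $A$, $B$ and $q$ are polynomial.
A pair assigns the circle $S(A(x),B(x))$ to a generic vector line $\R x$.
The pairs $(hA,h^2B)$, where $h\in K$ is nonzero and homogeneous, are said to be {\em proportional} to $(A,B)$.

\begin{prop}
\label{prim}
Two pairs assign the same circle to a generic vector line if and only if they are proportional.
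Every pair is proportional to a primitive pair.
If $(A,B)$ is primitive, $h\in K$, and $hA$, $h^2B$, $h^2q$ are polynomial, then $h$ is a polynomial.
In particular, the factor relating two proportional primitive pairs is constant.
\end{prop}

\proof
The first statement follows from Proposition \ref{circ}, since the factor relating $A'(x)$ to $A(x)$ is the rational function $\<A',A\>/\<A,A\>$.
Next, set
$$
w_\pi=\min\left(v_\pi(A),\ v_\pi(B)/2,\ v_\pi(q)/2\right).
$$
This number is nonzero for only finitely many primes, all of them homogeneous.
The pair is primitive if and only if $0\le w_\pi<1$ for all $\pi$.
Passing to $(hA,h^2B)$ adds $v_\pi(h)$ to $w_\pi$.
Hence $h=\prod\pi^{-\lfloor w_\pi\rfloor}$ gives a primitive pair.
Finally, if $w_\pi<1$ and $w_\pi+v_\pi(h)\ge0$, then the integer $v_\pi(h)$ is nonnegative.
$\Box$

For $d=1$ and $\psi=1$, the next construction is that of \cite[Section 3]{T}.

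\begin{prop}
\label{constr}
Let $(A,B)$ be an admissible pair of degree $d$, and let $\psi$ be an analytic germ, with $\psi(0)=0$ if $d=0$.
Then (\ref{nf}) is an analytic rounding.
It sends the germ of $\R x$ into $S(A(x),B(x))$ if $A(x)\ne0$, and to 0 if $A(x)=0$.
\end{prop}

\proof
The denominator is positive because $q\ge0$.
With $s=t^d\psi(tx)$, we have
$$
\Phi(tx)=\frac{sA(x)+s^2B(x)}{1+s^2q(x)}.
$$
If $A(x)\ne0$, then Proposition \ref{circ} applies.
If $A(x)=0$, then $B(x)=0$, since $\<B,B\>=q\<A,A\>$.
$\Box$

\section{Taylor polynomials of roundings}

Let $\Phi$ be a rounding of order $k$ and of class $C^r$, $r\ge2k$.
Write $\Phi_j$ for the homogeneous term of degree $j$ in its Taylor polynomial.
The {\em pair of $\Phi$} is defined by
\begin{equation}
\label{pair}
A=\Phi_k,\qquad B=\Phi_{2k}-\frac{\<\Phi_{2k},A\>}{\<A,A\>}A .
\end{equation}
For this pair,
\begin{equation}
\label{q}
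q=\frac{\<A,A\>\<\Phi_{2k},\Phi_{2k}\>-\<A,\Phi_{2k}\>^2}{\<A,A\>^2}.
\end{equation}
Introduce a variable $t$, and set $P=\sum_{j=k}^r\Phi_jt^j$.
Define $\alpha,\beta,E\in K[t]$ by
$$
\alpha=\frac{\<P,A\>}{\<A,A\>},\qquad \beta+E=\frac{\<P,P\>}{\<A,A\>},
$$
where $\beta$ collects the terms of degree at most $r$ in $t$, and $E$ collects the others.
The lowest terms of $\alpha$ and $\beta$ are $t^k$ and $t^{2k}$.
The polynomial $E$ is divisible by $t^{r+1}$, and the coefficients of $\<A,A\>E$ are polynomials in $x$.

As in \cite{Tq}, we compare Taylor coefficients along a line.

\begin{prop}
\label{taylor}
If $A(x)\ne0$, then $\Phi$ sends the germ of $\R x$ into $S(A(x),B(x))$.
Moreover,
\begin{equation}
\label{ident}
P=\alpha A+\beta B,\qquad \alpha^2+q\beta^2-\beta=E .
\end{equation}
\end{prop}

\proof
Let $a=A(x)\ne 0$.
Since $\Phi(tx)=t^ka+o(t^k)$, the circle containing this curve is tangent to $a$ at 0.
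Hence $y=\Phi(tx)$ satisfies (\ref{circle}) for some $b$ and all small $t$.
The coefficients of $t^{2k}$ give
$$
\<a,a\>\Phi_{2k}(x)=\<\Phi_{2k}(x),a\>a+\<a,a\>b,
$$
that is, $b=B(x)$.
The coefficients of all powers $t^j$, $j\le r$, give $P=\alpha A+\beta B$ at the point $x$.
This holds for generic $x$, and so it holds identically.
Taking the inner square and using $\<A,B\>=0$, we obtain $\beta+E=\alpha^2+q\beta^2$.
$\Box$

\section{Orders of poles}

In this section, we fix a prime $\pi$ and write $v=v_\pi$.
The formula $\|f\|=2^{-v(f)}$ defines a non-Archimedean absolute value on $K$, equal to 1 on nonzero constants.
Extend it to an algebraic closure of $K$ (see \cite[Chapter XII]{La}).
Call a power series $f=\sum f_jt^j$ over this closure {\em bounded} if the numbers $\|f_j\|$ are bounded.
For such a series and $0<\lambda<1$, the {\em Gauss norm} is
$$
\|f\|_\lambda=\max_j\|f_j\|\lambda^j .
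$$
It satisfies the ultrametric inequality, and $\|fg\|_\lambda=\|f\|_\lambda\|g\|_\lambda$.
To see the latter, let $i$ and $j$ be the least indices at which the maxima for $f$ and $g$ are attained.
Then $f_ig_j$ has strictly larger absolute value than all other summands in the coefficient of $t^{i+j}$ in $fg$.
The norm of a vector is the maximum of the norms of its components.

\begin{lemma}
\label{gauss}
Let $q\in K$, let $\alpha,\beta\in K[[t]]$ be bounded series without constant terms, and let $E=\alpha^2+q\beta^2-\beta$.
If $\|qE\|_\lambda\le1$, then
$$
\|q\beta\|_\lambda\le1,\qquad \|\alpha^2-E\|_\lambda=\|\beta\|_\lambda .
$$
\end{lemma}

\proof
Set $Z_\pm=1-2q\beta\pm2\sqrt{-q}\,\alpha$.
Then $Z_+Z_-=1+4qE$, so $\|Z_+\|_\lambda\|Z_-\|_\lambda\le1$.
Both series have constant term 1, so both norms are at least 1.
Hence both are equal to 1.
Since $Z_++Z_-=2-4q\beta$, we get $\|q\beta\|_\lambda\le1$.
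It follows that $\|1-q\beta\|_\lambda=1$.
Now use the identity $\alpha^2-E=\beta(1-q\beta)$.
$\Box$

\begin{thm}
\label{poles}
Let $(A,B)$ be the pair of a rounding of order $k$ and of class $C^r$, $r\ge2k$.
Set
$$
\mu=v(\<A,A\>),\qquad p=\max(0,-v(B),-v(q)).
$$
Then $(r+1-2k)\,p\le 2k\mu$.
\end{thm}

\proof
If $\mu=0$, then $p=0$ by (\ref{pair}) and (\ref{q}).
Assume that $\mu>0$, and put $\rho=r+1-2k$ and $\lambda=2^{-\mu/\rho}<1$.
We must show that $\|q\|$ and $\|B\|$ are at most $\lambda^{-2k}$.

Take $P$, $\alpha$, $\beta$, $E$ from Section 2.
For $0<\tau\le\lambda$, we have
\begin{equation}
\label{est}
\|E\|_\tau\le2^\mu\tau^{r+1}=(\tau/\lambda)^\rho\,\tau^{2k},\qquad \|\beta\|_\tau\ge\tau^{2k}.
\end{equation}
Suppose that $\|q\|\lambda^{2k}>1$.
Then there is $\tau<\lambda$ with $\|q\|(\tau/\lambda)^\rho\tau^{2k}=1$.
By (\ref{est}), we have $\|qE\|_\tau\le1$, whereas
$$
\|q\beta\|_\tau\ge\|q\|\tau^{2k}=(\lambda/\tau)^\rho>1 .
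$$
This contradicts Lemma \ref{gauss}.
Therefore $\|q\|\le\lambda^{-2k}$.

Now (\ref{est}) with $\tau=\lambda$ gives $\|qE\|_\lambda\le1$ and $\|E\|_\lambda\le\|\beta\|_\lambda$.
By Lemma \ref{gauss}, it follows that $\|\alpha\|_\lambda\le\|\beta\|_\lambda^{1/2}$.
Since all $\Phi_j$ are polynomial, we also have $\|A\|\le1$ and $\|P\|_\lambda\le\lambda^k\le\|\beta\|_\lambda^{1/2}$.
From $\beta B=P-\alpha A$ we conclude that
$$
\|B\|\le\|\beta\|_\lambda^{-1/2}\le\lambda^{-k}\le\lambda^{-2k},
$$
as required.
$\Box$

For primes of odd degree, the estimate can be supplemented by a parity condition.
It rests on a standard property of sums of squares.

\begin{lemma}
\label{odd}
Let $\pi$ be a homogeneous prime of odd degree.
Then $v(\<F,F\>)=2v(F)$ for all $F\in K^n$.
Consequently, the numbers $\mu$ and $p$ in Theorem \ref{poles} are even.
\end{lemma}

\proof
We may assume that $F$ is polynomial and has a component $F_1$ not divisible by $\pi$.
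Suppose that $\pi$ divides $\<F,F\>$.
Then $F_1$ vanishes at all real zeros of $\pi$.
Choose linear coordinates in which the coefficient of $x_m^{\deg\pi}$ in $\pi$ is nonzero.
Since $\pi$ and $F_1$ are coprime, the ideal they generate contains a nonzero polynomial in $x_1,\dots,x_{m-1}$.
But $\pi$ has a real zero over every point of $\R^{m-1}$, so this polynomial vanishes identically.
This contradiction proves the first statement.

Thus $\mu=2v(A)$.
If $B=0$, then $p=0$.
Otherwise, $v(q)=2v(B)-2v(A)$ is even and at most $2v(B)$.
Hence $p=\max(0,-v(q))$ is even.
$\Box$

\section{Rational roundings}

We now clear the denominators in the pair of a rounding.

\begin{thm}
\label{upper}
Let $(A,B)$ be the pair of a rounding $\Phi$ of order $k$ and of class $C^r$, $r\ge 2k$, and let $\nu=\lfloor r/(2k)\rfloor$.
There is a nonzero homogeneous polynomial $h$ of degree at most $2\lfloor k/\nu\rfloor$ such that $(hA,h^2B)$ is admissible.
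The map
$$
\Psi=\frac{hA+h^2B}{1+h^2q}
$$
is a rational rounding of degree at most $\delta(k,r)$, and it is equivalent to $\Phi$.
\end{thm}

\proof
If $\nu=1$, then $h=\<A,A\>$ works by (\ref{pair}) and (\ref{q}).

Let $\nu\ge2$.
Consider the primes $\pi$ for which the number $p=p_\pi$ of Theorem \ref{poles} is positive.
They divide $\<A,A\>$, so they are homogeneous, and
\begin{equation}
\label{total}
\sum\mu_\pi\deg\pi\le2k .
\end{equation}
Set $e=e_\pi=\lceil p/2\rceil\ge1$ and $h=\prod\pi^{e_\pi}$.
Then $h^2B$ and $h^2q$ are polynomial.

Since $r+1-2k>2k(\nu-1)$, Theorem \ref{poles} gives $\mu>p(\nu-1)$.
Therefore
$$
\mu\ge(2e-1)(\nu-1)+1=e\nu+(e-1)(\nu-2)\ge e\nu .
$$
If $\deg\pi$ is odd, then $p=2e$ and $\mu$ is even by Lemma \ref{odd}.
In this case,
$$
\mu\ge2e(\nu-1)+2=(e+1)\nu+(e-1)(\nu-2)\ge(e+1)\nu .
$$
Substituting in (\ref{total}), we get $\nu\deg h\le2k$.
If $\deg h$ is odd, then some $\pi$ has odd degree, and we even get $\nu(\deg h+1)\le2k$.
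In both cases, $\lceil(\deg h)/2\rceil\le k/\nu$, and so $\deg h\le2\lfloor k/\nu\rfloor$.

By Proposition \ref{constr}, the map $\Psi$ is a rational rounding.
Its degree is at most $2(k+\deg h)\le\delta(k,r)$.
If $h(x)A(x)\ne0$, then both $\Phi$ and $\Psi$ send the germ of $\R x$ into $S(A(x),B(x))$, by Propositions \ref{circ}, \ref{constr} and \ref{taylor}.
Otherwise, $\Psi$ sends this germ to the point 0, which lies on any circle containing the image under $\Phi$.
$\Box$

This proves the first statement of Theorem \ref{main}.
If $r\ge2k(k+1)$, then $\nu>k$ and $h$ is constant.
So the pair of $\Phi$ is itself admissible, and $\Phi$ is equivalent to $(A+B)/(1+q)$.
In rank 1, the answer is explicit.

\begin{cor}
A rounding of rank 1 and of class $C^4$ is equivalent to
$$
x\mapsto\frac{l(x)\,(a+L(x))}{1+\<L(x),L(x)\>},
$$
where $a$ is a unit vector, $l$ is a nonzero linear functional, and $L:\R^m\to a^\perp$ is a linear map.
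\end{cor}

\proof
Write $A=la$.
The pair $(A,B)$ is admissible, so $\<B,B\>=ql^2$ vanishes on the hyperplane $l=0$.
Hence $B=lL$ with $L$ linear.
Then $\<L,a\>=0$ and $q=\<L,L\>$.
$\Box$

The results of \cite{Kh,Iz,Tq} need only finitely many lines to be mapped into circles.
The same is true here.

\begin{prop}
Let $\Phi:(\R^m,0)\to(\R^n,0)$ be any germ of order $k$ and of class $C^r$, $r\ge2k$.
Suppose that $\Phi$ sends the germs of the vector lines from a set $\Lc$ into circles, and that no nonzero form of degree $3k+r$ vanishes on all these lines.
Then there is a rational rounding $\Psi$ of degree at most $\delta(k,r)$ such that, for each line in $\Lc$, the images of its germ under $\Phi$ and $\Psi$ lie on a common circle.
\end{prop}

\proof
Define $A$, $B$, $P$, $\alpha$, $\beta$ as in Section 2, and let $N_j$ be the coefficient of $t^j$ in $\<P,P\>$.
The vector $P-\alpha A-\beta B$ is orthogonal to $A$.
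So, at a real point where $A\ne0$, it vanishes if and only if
$$
A\wedge\bigl(\<A,A\>\Phi_j-N_j\Phi_{2k}\bigr)=0,\qquad k\le j\le r .
$$
These are homogeneous equations of degrees $3k+j\le3k+r$.
They hold on each line of $\Lc$: trivially if $A$ vanishes on it, and by the proof of Proposition \ref{taylor} otherwise.
Hence they hold identically, and (\ref{ident}) follows.
The construction of $\Psi$ in Theorem \ref{upper} used nothing else.
The circles are compared on each line of $\Lc$ as before.
$\Box$

For $k=1$ and $r=4$, it is thus enough to have $\binom{m+6}{7}$ lines in general position.

\section{Analytic roundings}

{\sc Proof of Theorem \ref{normal}.}
By Proposition \ref{constr}, all germs of the stated form are analytic roundings.
They are nonconstant: the order of (\ref{nf}) is $d$ plus the order of vanishing of $\psi$.

{\em Existence of the normal form.}
Let $\Phi$ be a nonconstant analytic rounding.
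Let $(A,B)$ now denote a primitive pair proportional to the pair of $\Phi$, and let $d$ be its degree.
This time we use the full Taylor series:
$$
P=\sum_{j\ge1}\Phi_jt^j,\qquad \alpha=\sum_{j\ge1}\alpha_jt^j=\frac{\<P,A\>}{\<A,A\>},\qquad\beta=\frac{\<P,P\>}{\<A,A\>}.
$$
For generic $x$ and small $t$, the point $\Phi(tx)$ lies in $S(A(x),B(x))$.
By (\ref{circle}), this gives the first of the identities
\begin{equation}
\label{exact}
P=\alpha A+\beta B,\qquad \alpha^2+q\beta^2=\beta ,
\end{equation}
and the second follows by taking the inner square.

Fix a prime $\pi$.
The series $\alpha$ and $\beta$ are bounded, because their coefficients have the common denominator $\<A,A\>$.
Lemma \ref{gauss} with $E=0$ shows that, for all $0<\lambda<1$,
$$
\|\beta\|_\lambda=\|\alpha\|_\lambda^2,\qquad \|\alpha\|_\lambda^2\,\|q\|\le1 .
$$
The series $\alpha$ is nonzero and has no constant term, so $\|\alpha\|_\lambda$ is strictly increasing in $\lambda$.
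Hence the norms
$$
\|\alpha A\|_\lambda=\|\alpha\|_\lambda\|A\|,\qquad\|\beta B\|_\lambda=\|\alpha\|_\lambda^2\|B\|
$$
are equal for at most one value of $\lambda$.
For all other values, the larger of them equals $\|P\|_\lambda$, which is at most 1.
Letting $\lambda\to1$, we see that $\|\alpha_jA\|$, $\|\alpha_j^2B\|$ and $\|\alpha_j^2q\|$ are at most 1 for every $j$.

This holds for every prime, so $\alpha_jA$, $\alpha_j^2B$ and $\alpha_j^2q$ are polynomial.
By Proposition \ref{prim}, each $\alpha_j$ is a polynomial.
It is homogeneous of degree $j-d$ or zero.
Thus $\<\Phi,A\>=\<A,A\>\,u$ for the formal power series $u=\sum\alpha_j$.

The series $u$ converges.
Indeed, let $\mathfrak m$ be the maximal ideal in the Noetherian local ring of convergent series, and let $I$ be the ideal generated by $\<A,A\>$.
Truncating $u$, we see that $\<\Phi,A\>$ lies in $I+\mathfrak m^N$ for all $N$.
By Krull's intersection theorem, it lies in $I$.

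The function $qu^2$ vanishes at 0, since $q(0)=0$ if $d>0$, and $u(0)=0$ if $d=0$.
Therefore
$$
\psi=\frac{2u}{1+\sqrt{1-4qu^2}}
$$
is an analytic germ.
It is nonzero, it vanishes at 0 if $d=0$, and it satisfies $\psi/(1+\psi^2q)=u$.
The rounding (\ref{nf}) built from this $\psi$ satisfies (\ref{exact}) with the same series $\alpha$ as $\Phi$.
The equation $\beta=\alpha^2+q\beta^2$ determines a series $\beta$ without constant term recursively from $\alpha$.
So the two roundings have the same Taylor series, and they coincide.

{\em Uniqueness and equivalence.}
For generic $x$, the rounding (\ref{nf}) is nonconstant on the germ of $\R x$.
Hence $S(A(x),B(x))$ is the only circle containing the image.
By Proposition \ref{prim}, the primitive pairs of equivalent roundings are therefore proportional with a constant factor.
Conversely, roundings with the same pair are equivalent by Proposition \ref{constr}.
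Once the pair is fixed, we recover $\psi$ as $\<\Phi,\Phi\>/\<\Phi,A\>$.

{\em The least degree.}
A rational rounding $F/Q$ in the class of $\Phi$ has the form (\ref{nf}) with the same pair and some function $\psi$.
Its order $k$ is at least $\max(d,1)$, and $\deg F\ge k$.
Suppose that $B\ne0$.
For generic $x$ and $s=t^d\psi(tx)$, the function
$$
\<F(tx),B(x)\>=Q(tx)\,\<B(x),B(x)\>\,\frac{s^2}{1+s^2q(x)}
$$
is a polynomial in $t$ with a zero of order exactly $2k$ at $t=0$.
Hence $\deg F\ge2k$.
These lower bounds are attained for $\psi=1$ if $d>0$, and for $\psi=x_1$ if $d=0$.
$\Box$

Together with Proposition \ref{prim}, the theorem identifies the equivalence classes of nonconstant analytic roundings with the proportionality classes of pairs.
So every rational family of circles $S(A(x),B(x))$ comes from an analytic rounding, and no other family does.
We will need the following consequence.

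\begin{cor}
\label{lower}
Let $(A,B)$ be a primitive pair of degree $d$ with $B\ne0$.
Suppose that a rounding $\Phi$ of finite order sends the germ of a generic line $\R x$ into $S(A(x),B(x))$.
Then every rational rounding equivalent to $\Phi$ has degree at least $2d$.
\end{cor}

\proof
The map $\Phi$ is nonconstant on the germ of a generic vector line.
Hence an equivalent rational rounding sends this germ into the same circle.
By Proposition \ref{prim}, its primitive pair is $(A,B)$ up to a constant factor, and Theorem \ref{normal} applies.
$\Box$

\section{Examples of finite smoothness}

To show that our bounds are attained, we need polynomials of low degree that satisfy the equation $\alpha^2+q\beta^2=\beta$ to high order.
We obtain them from the Butterworth polynomials, which are familiar in filter design \cite{Bu}.

\begin{lemma}
\label{butter}
For every $\nu\ge1$, there are real polynomials $U(w)$, $V(w)$ and a germ at 0 of a real analytic function $R(w)$ such that
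$$
U(0)=1,\qquad \deg U\le\nu/2,\qquad\deg V\le(\nu-1)/2,
$$
and the function $W=V+w^\nu R$ satisfies $U^2+wW^2=W$.
\end{lemma}

\proof
The even real polynomial $1+(-z^2)^{\nu+1}$ has no roots on the imaginary axis.
So it equals $Z(z)Z(-z)$, where $Z(z)=\prod(1-z/\zeta)$, and $\zeta$ runs over the $\nu+1$ roots with negative real part.
The polynomial $Z$ is real, and $Z'(0)=-\sum1/\zeta>0$.
Rescale $z$ so that $Z'(0)=2$, and define $U$ and $V$ by
$$
Z(z)=1+2zU(-z^2)+2z^2V(-z^2).
$$
Then $U(0)=1$, and the degrees are as stated.
With $w=-z^2$, we have $Z(z)Z(-z)=1+4w(U^2+wV^2-V)$.
Hence $U^2+wV^2-V=cw^\nu$ for a constant $c$.

By the implicit function theorem, the equation $W=U^2+wW^2$ has an analytic solution near $w=0$.
It satisfies $(W-V)(1-w(W+V))=cw^\nu$.
Thus $W-V$ is divisible by $w^\nu$.
$\Box$

Given a pair $(A,B)$ of degree $k\ge1$, consider the expression
\begin{equation}
\label{ansatz}
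U(q)A+W(q)B=\bigl(U(q)A+V(q)B\bigr)+q^\nu R(q)B .
\end{equation}
For $\nu=1$ and $A(x)=x$, it appears in \cite[Section 2]{Tq}, with a polynomial $q$.
Its value at $tx$ is $\alpha A(x)+\beta B(x)$, where $\alpha=t^kU(w)$, $\beta=t^{2k}W(w)$ and $w=t^{2k}q(x)$.
These numbers satisfy $\alpha^2+q(x)\beta^2=\beta$.
So (\ref{ansatz}) sends the germ of $\R x$ into $S(A(x),B(x))$ whenever this circle is defined.

All our examples have $m=2$ and the least $n$ under consideration.
For larger dimensions, regard the same formulas as functions of $x_1,\dots,x_m$ and add zero components.
This changes neither the smoothness nor the primitive pair.
We will use the elementary fact that a function which is smooth on a punctured neighborhood of 0, and whose derivatives of orders $0,\dots,r$ tend to zero at 0, extends by zero to a function of class $C^r$.

\medskip
{\sc End of the proof of Theorem \ref{main}.}
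Let $\nu=\lfloor r/(2k)\rfloor$ and $l=\lfloor k/\nu\rfloor$.
Set
$$
\omega=\prod_{j=1}^l(x_1+j\sqrt{-1}\,x_2),\qquad D=|\omega|^2=\prod_{j=1}^l(x_1^2+j^2x_2^2),
$$
and let $f=x_2^{k+l}$ and $g=x_1^{k-\nu l}$.
Define maps from $\R^2$ to $\C\times\R=\R^3$ by
$$
\begin{array}{lll}
A=gD^{(\nu-1)/2}\,(\omega,0), & B=gD^{(\nu-1)/2}\,(0,f) & \mbox{for odd }\nu,\\[3pt]
A=gD^{\nu/2}\,(0,1), & B=gD^{\nu/2-1}\,(f\omega,0) & \mbox{for even }\nu.
\end{array}
$$
In both cases, $(A,B)$ is a pair of degree $k$ with $q=f^2/D$.

Define $\Phi$ by (\ref{ansatz}) for $x\ne0$, and put $\Phi(0)=0$.
If $A$ vanishes on a vector line, then so does $B$, and this line goes to 0.
Hence $\Phi$ sends the germs of all vector lines into circles.

By the bounds on $\deg U$ and $\deg V$, the powers of $D$ in $A$ and $B$ cancel the denominators of $U(q)$ and $V(q)$.
So $U(q)A+V(q)B$ is a polynomial map, and its lowest term is $A$.
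The function $q$ is smooth outside 0 and homogeneous of degree $2k$.
Therefore the derivatives of order $i$ of $q^\nu R(q)B$ are $O(|x|^{2k(\nu+1)-i})$.
Since $r<2k(\nu+1)$, the map $\Phi$ is a rounding of class $C^r$ and of order $k$.

The pair $(DA,D^2B)$ is admissible, with $D^2q=Df^2$.
The only prime whose square divides $Df^2$ is $x_2$, and it does not divide $DA$.
So this pair is primitive, of degree $k+2l$.
By Corollary \ref{lower}, every rational rounding equivalent to $\Phi$ has degree at least $2k+4l=\delta(k,r)$.
$\Box$

\medskip
{\sc Proof of Theorem \ref{thresholds}.}
The conditions on $r$ are sufficient by Theorem \ref{upper}.
It remains to give three examples with $m=n=2$.

{\em The degree $2k$ is needed.}
The pair $A=(x_1^k,0)$, $B=(0,x_1^kx_2^k)$ has $q=x_2^{2k}$ and is primitive.
By Theorem \ref{normal}, the analytic rounding $(A+B)/(1+q)$ of order $k$ is equivalent to no rational rounding of degree less than $2k$.

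{\em The class $C^{2k-1}$ does not suffice in (1).}
Let $\theta=\exp(x_1^2/|x|^2)$, and set
$$
\Phi=\frac{(x_1^k,\ \theta x_1^{2k})}{1+\theta^2x_1^{2k}} .
$$
The function $\theta$ is constant on punctured vector lines.
The derivatives of order $i$ of $\Phi-(x_1^k,0)$ are $O(|x|^{2k-i})$, so $\Phi$ has class $C^{2k-1}$ and order $k$.
It sends the line $x_1=0$ to 0, and every other line $\R x$ into $S((1,0),(0,\theta(x)))$.
If $\Phi$ were equivalent to a rational rounding with pair $(A,B)$, then Proposition \ref{circ} would give $(0,\theta)=B/\<A,A\>$ at generic points.
But $\theta$ is not rational.

{\em The class $C^{2k(k+1)-1}$ does not suffice in (2).}
Take the pair
$$
A=(x_1^k,0),\qquad B=(0,x_1^{k-1}x_2^{k+1}),\qquad q=x_2^{2k+2}/x_1^2,
$$
and apply Lemma \ref{butter} with $\nu=k$.
The map $T=U(q)A+V(q)B$ is again polynomial, with lowest term $A$.
Let $\chi$ be a smooth function on $\R$ that equals 1 near 0 and has support in $(-1,1)$.
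Put $N=2k(k+2)$ and
$$
\Phi=T+\chi(\xi)\,q^kR(q)B,\qquad \xi=|x|^{2N+2}/x_1^{2N},
$$
where the second summand is zero if $x_1=0$ or $\xi\ge1$.

On the germ of a vector line other than $x_1=0$, we have $\chi(\xi)=1$, so $\Phi$ agrees with (\ref{ansatz}).
On the line $x_1=0$, we have $\Phi=T$.
One of the two components of $T$ is odd in $x_1$, so this line goes into a coordinate axis.
Thus the germs of all vector lines are sent into circles.

In the region $\xi\le1$, we have $|x_1|\ge|x|^{1+1/N}$.
There the derivatives of order $i\ge0$ of $\xi$, $q$ and $B$ are, respectively,
$$
O(|x_1|^{-i}),\qquad O(|x|^{2k-2/N}|x_1|^{-i}),\qquad O(|x|^{2k}|x_1|^{-i}).
$$
In particular, $R(q)$ is defined in this region near 0, and $\Phi$ is smooth on a punctured neighborhood of 0.
The derivatives of order $i$ of $\Phi-T$ are
$$
O\bigl(|x|^{2k(k+1)-i-(2k+i)/N}\bigr).
$$
The exponent is positive for $i<2k(k+1)$.
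So $\Phi$ is a rounding of order $k$ and of class $C^{2k(k+1)-1}$.
The pair $(x_1A,x_1^2B)$ is primitive, of degree $k+1$.
By Corollary \ref{lower}, every rational rounding equivalent to $\Phi$ has degree at least $2k+2$.
$\Box$

The assumption that the order is finite cannot be dropped either.
Replace $x_1^k$ with $x_1^k\exp(-1/|x|^2)$, and $x_1^{2k}$ with its square, in the second example.
This gives a $C^\infty$ rounding with the same non-rational family of circles.

\section{Sums of squares}

If $\Theta$ is a rounding of order 1 and $G$ is a homogeneous polynomial map of positive degree, then $\Theta\circ G$ is a rounding, usually of higher order.
One may ask whether all roundings $(A+B)/(1+q)$ arise in this way.
They do not, because a nonnegative form need not be a sum of squares of polynomials.

Use the coordinates $x,y,z$ in $\R^3$, and put $u=x^2+y^2$ and $\sigma=xy(u-2z^2)$.
Motzkin's form $M=x^2y^2(u-3z^2)+z^6$ is not a sum of squares of real polynomials \cite{Mo}.
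It satisfies the well-known identity (see e.g.\ \cite{Re})
$$
u^2M=(x^2+y^2+z^2)\sigma^2+(x^2-y^2)^2z^6 .
$$
Therefore
$$
A=(zu,0,0,0,0),\qquad B=z\,\bigl(0,\ x\sigma,\ y\sigma,\ z\sigma,\ (x^2-y^2)z^3\bigr)
$$
is an admissible pair of degree 3 with $q=M$.
It is primitive, since neither $z$ nor $u$ divides $M$.

\begin{prop}
The rounding $\Phi=(A+B)/(1+M)$ cannot be written as $\Theta\circ G$, where $G$ is a homogeneous polynomial map and $\Theta$ is an analytic rounding of order 1 with values in a Euclidean space containing $\R^5$.
\end{prop}

\proof
Suppose that $\Phi=\Theta\circ G$.
Write $\Theta$ in the form (\ref{nf}), with data $A_1$, $B_1$, $q_1$, $\psi_1$.
The degree of this pair is at most 1.
So $q_1$ is a nonnegative form of degree at most 2, and hence a sum of squares of polynomials.

The pair $(A_1\circ G,B_1\circ G)$ is admissible and defines the same circles as $(A,B)$.
By Proposition \ref{prim}, it equals $(hA,h^2B)$ for a homogeneous polynomial $h$.
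Then $\Phi$ has the form (\ref{nf}) with the pair $(A,B)$ and the function $h\cdot(\psi_1\circ G)$.
By uniqueness, this function equals 1.
Hence $h(0)\ne0$, and $h$ is constant.
But then $M=(q_1\circ G)/h^2$ is a sum of squares of polynomials, which is false.
$\Box$

\begin{thebibliography}{9}

\bibitem{T}
V. Timorin: {\em Circles and quadratic maps between spheres},
Geometriae Dedicata {\bf 115} (2005), 19--32; arXiv:math/0212098

\bibitem{Kh}
A.G. Khovanskii: {\em Rectification of circles},
Sib. Mat. Zh. {\bf 21} (1980), 221--226

\bibitem{Iz}
F.A. Izadi: {\em Rectification of circles, spheres, and classical geometries},
PhD thesis, University of Toronto, 2001

\bibitem{Tq}
V. Timorin: {\em Rectification of circles and quaternions},
Michigan Math. J. {\bf 51} (2003), 153--167; arXiv:math/0110144

\bibitem{Tc}
V. Timorin: {\em Circles and Clifford algebras},
Funct. Anal. Appl. {\bf 38} (2004), No. 1, 45--51; arXiv:math/0210212

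\bibitem{La}
S. Lang: {\em Algebra}, revised third edition, Springer, New York, 2002

\bibitem{Bu}
S. Butterworth: {\em On the theory of filter amplifiers},
Experimental Wireless and the Wireless Engineer {\bf 7} (1930), 536--541

\bibitem{Mo}
T.S. Motzkin: {\em The arithmetic-geometric inequality},
in: Inequalities (O. Shisha, ed.), Academic Press, New York, 1967, 205--224

\bibitem{Re}
B. Reznick: {\em Some concrete aspects of Hilbert's 17th problem},
Contemp. Math. {\bf 253} (2000), 251--272

\end{thebibliography}
\end{document}
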